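\documentclass{amsart}
\usepackage{enumerate,amssymb,amsmath}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\fQ}{{\mathfrak Q}}
\newcommand{\cd}{{\rm cd}}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\Coind}{{\rm Coind}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[$p$-Extensions with One More Ramified Prime]{Golod--Shafarevich Groups and $p$-Extensions with One More Ramified Prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11R34, 11R32, 12G10, 20E18, 20F05}
\begin{abstract}
Let $G_S$ be the Galois group of the maximal $p$-extension of a global field unramified outside a finite set $S$ of tame primes. We show that if $G_S$ is a Golod--Shafarevich group, then a single prime $q$ can be added to $S$ so that $G_{S\cup\{q\}}$ has cohomological dimension $2$ and the arithmetic curve is a $K(\pi,1)$. The prime $p$ may be $2$, and the field may have real places or contain the $p$-th roots of unity. Over $\Q$ the conclusion holds whenever $G_S$ needs at least four generators, whatever the linking numbers of $S$ may be.
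\end{abstract}
\maketitle

\section{Introduction}
In this paper we ask how many ramified primes must be added before a pro-$p$ Galois group with restricted ramification acquires cohomological dimension $2$. We show that one is enough if the group is of Golod--Shafarevich type.

Let $p$ be any prime, $k$ a global field of characteristic $\ne p$, and $S,T$ disjoint finite sets of non-archimedean primes of $k$. Let $k_S^T$ be the maximal $p$-extension of $k$ which is unramified outside $S$ and in which $T$ and the archimedean primes split completely. Its Galois group is $G_S^T(k)$. We write $S^t$ for the set of primes of $S$ not dividing $p$, and $H^i(G)$ for $H^i(G,\F_p)$. The term Golod--Shafarevich is used in the wide sense of Definition~\ref{GS}; it covers every pro-$p$-group with $d\ge3$ generators and $r<d^2/4$ relations in a minimal presentation. The $K(\pi,1)$-property is recalled in Definition~\ref{Kpi}.

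\begin{theorem}\label{main1}
Suppose that some open subgroup of $G_{S^t}^T(k)$ has a Golod--Shafarevich quotient. Then, for a set of primes $q$ of $k$ of positive lower Dirichlet density, the group $G_{S\cup\{q\}}^T(k)$ has cohomological dimension $2$ and $(k,S\cup\{q\},T)$ has the $K(\pi,1)$-property.
\end{theorem}

For $k=\Q$ and $T=\emptyset$ we denote the group by $G_S(p)$.

\begin{theorem}\label{main2}
Let $S_0$ be a finite set of rational primes $\equiv1\bmod p$ such that $G_{S_0}(p)$ needs at least four generators. Then, for a set of primes $q\equiv 1\bmod p$ of positive lower Dirichlet density, $G_{S_0\cup\{q\}}(p)$ has cohomological dimension $2$ and $(\Q,S_0\cup\{q\},\emptyset)$ has the $K(\pi,1)$-property.
\end{theorem}

For odd $p$ the hypothesis says that $|S_0|\ge4$. For $p=2$ it holds for every set of five or more odd primes, and for every set of four primes $\equiv1\bmod4$.

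\begin{corollary}\label{two}
If $k$ is a number field and $G_{S^t}^T(k)$ is infinite, the conclusions of Theorem~\ref{main1} can be achieved by adding two primes to $S$.
\end{corollary}

The first tame groups $G_S(p)$ of cohomological dimension $2$ were found by Labute~\cite{La}. For odd $p$ he obtained a mild group by adding $|S_0|$ primes to a given set $S_0$. Labute and Min\'a\v c~\cite[Theorem 1.2]{LM} did the same for $p=2$, adding at least $|S_0|+1$ primes. Schmidt~\cite{Sch} proved that, for odd $p$, finitely many primes suffice over any global field. Forr\'e and G\"artner~\cite{FG} showed that over $\Q$ two primes always give a mild group when $p$ is odd, that one does in many cases, and that there is an analogue for $p=2$. Feuerpfeil, Hamza and Lim~\cite{FHL} treat number fields not containing $\mu_p$, with $T$ a minimal set of generators of the $p$-class group. They add $2+2s$ primes, where $s$ is the sum of the unit rank and the $p$-rank of the class group. Under our hypotheses these numbers are replaced by $1$, and in Theorem~\ref{main1} this last prime cannot be dispensed with (Example~3).

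We obtain cohomological dimension $2$ and the $K(\pi,1)$-property, but we do not assert that the enlarged group is itself mild. Example~1 shows that the following criterion need not apply to it for any choice of $q$. We apply the criterion instead to a quotient of an open subgroup.

\begin{theorem}[{\cite[Theorems 1.1 and 5.3]{LM}}, after \cite{La,Sch} for odd $p$]\label{cup}
Let $G$ be a finitely generated pro-$p$-group with $H^2(G)\ne0$. If $U$ is a subspace of $H^1(G)$ with $U\cup U=0$, and the cup-product maps $U\otimes H^1(G)$ onto $H^2(G)$, then $G$ is mild and $\cd\,G=2$.
\end{theorem}

In a large extension of $k$ one prime $q$ can split into many. However, these primes are conjugate, and their mutual linking numbers are spins in the sense of \cite{FIMR}, which in general cannot be prescribed by Chebotarev's theorem. Our argument does not use them. It rests on two properties of Golod--Shafarevich groups, proved in \S3 with the weight functions of Ershov and Jaikin-Zapirain~\cite{Er,EJ}. The first allows two conjugates of one Frobenius element to be prescribed independently. The second supplies the space $U$.

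\section{Weighted Presentations}
We write $\Phi(G)$ for the closure of $G^p[G,G]$. Let $F$ be the free pro-$p$-group on $X=\{x_1,\ldots,x_d\}$, so that $\F_p[[F]]$ is the algebra of non-commutative power series in the $x_i-1$. Give $x_i-1$ an integral degree $\tau_i\ge1$ and put $\tau=\max\tau_i$. For $f\in F$ let $\deg f$ be the least degree of a monomial in $f-1$. Fix $t\in(0,1)$ and put $w(f)=t^{\deg f}$, $w(1)=0$. The weight $w(Y)$ of a family $Y$ is the sum of the weights of its members. A \emph{weighted presentation} is a presentation $G=\langle X\mid R\rangle$ with these data and with $w(R)<\infty$. It need not be minimal, and $R$ may be infinite.

\begin{definition}[Golod--Shafarevich Group]\label{GS}
A pro-$p$-group is Golod--Shafarevich if it has a weighted presentation with $w(X)-w(R)>1$.
\end{definition}

These are the generalized Golod--Shafarevich groups of \cite{Er}. Let $G_j$ be the image in $G$ of $\{f\mid\deg f\ge j\}$. Then $\bigoplus G_j/G_{j+1}$ is a restricted Lie algebra generated by the images of the $x_i$ (cf.\ \cite[II.3.2]{Laz}), and $l_j=\dim G_j/G_{j+1}\le d^j$. We need the weighted Schreier formula of \cite[\S3]{Er} and \cite[\S3]{EJ}.

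\begin{lemma}\label{schreier}
Let $W$ be an open subgroup of $G$ and $F'$ its inverse image in $F$. There are a basis $X'$ of $F'$, a weighted presentation $W=\langle X'\mid R'\rangle$ whose degree function is the restriction of $\deg$, and a number $\iota\ge1$ such that
$$w(X')-1=\iota\,(w(X)-1),\qquad w(R')\le\iota\,w(R),\qquad |R'|=[G:W]\,|R|.$$
If $1\notin R$, deleting any member of $R'$ leaves a family of weight $<\iota\,w(R)$. If $W=G_m$, then
$$\iota=\prod_{j<m}(1+t^j+\cdots+t^{(p-1)j})^{l_j}$$
and the elements of $X'$ have degree at most $\tau+pm^2d^m$.
\end{lemma}
\begin{proof}
We recall the construction for $[G:W]=p$. Choose $z\in X-F'$ of maximal degree, and multiply the other generators by powers of $z$ to bring them into $F'$. Let $X'$ consist of $z^p$ and the commutators $[x,z,\ldots,z]$, with $x\ne z$ and with $0,\ldots,p-1$ entries $z$. By \cite[\S3.1]{Er} this basis defines the restriction of $\deg$. Let $R'$ consist of the commutators $[r,z,\ldots,z]$ formed in the same way. The one with $i$ entries $z$ has weight at most $w(r)w(z)^i$, and these bounds add up to $\iota\,w(R)$, where $\iota=1+w(z)+\cdots+w(z)^{p-1}$.

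The general case follows by iteration. For $W=G_m$ we use a chain refining $(G_j)$. For each $j<m$ it has $l_j$ steps with $\deg z=j$, and each step raises the maximal degree of a generator by less than $pm$.
\end{proof}

In particular, open subgroups of Golod--Shafarevich groups are Golod--Shafarevich. Given a weighted presentation of $G$, let $E_j$ be the image of $G_j$ in $E=G/\Phi(G)$ and put
$$\rho(G)=\sum_jt^j\dim E_j/E_{j+1}.$$
Part (b) of the next lemma is a form of the contraction of weights used in \cite{Er,EJ}.

\begin{lemma}\label{rank}
\begin{enumerate}[\rm(a)]
\item We have $w(X)-w(R)\le\rho(G)\le w(X)$.
\item If $t^2\rho(G)^2\ge4\max(1,w(R))$, then $G$ is Golod--Shafarevich.
\end{enumerate}
\end{lemma}
\begin{proof}
Order $X$ by non-decreasing degree. Only finitely many relators lie outside $\Phi(F)$, since these have degree $\le\tau$. For such a relator $r$ let $x(r)$ be the first generator occurring in its linear part. If $r,r'$ are two relators with $x(r)=x(r')$ and $\deg r\le\deg r'$, replace $r$ by a product $rr'^{\,i}$ in whose linear part this generator does not occur. This does not increase $w(R)$. After finitely many steps the $x(r)$ are distinct. The non-zero linear parts then form an echelon basis of the kernel of $F/\Phi(F)\to E$, so
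$$\sum w(x(r))=w(X)-\rho(G).$$
As $w(x(r))\le w(r)$, this gives (a).

For (b), choose an integer $c\ge0$ such that $\kappa=t^c$ satisfies $2<\kappa\rho(G)\le2/t$, and add $c$ to every $\tau_i$. The new weight of $r$ is at most $\kappa\,w(x(r))+\kappa^2w(r)$, the first term being absent if $r\in\Phi(F)$. Hence the new value of $w(X)-w(R)$ is at least $\kappa\rho(G)-\kappa^2w(R)>2-1$.
\end{proof}

\begin{lemma}\label{border}
If $R$ is finite and $w(X)-w(R)\ge1$, then $G$ has an open Golod--Shafarevich subgroup or $\cd\,G\le2$.
\end{lemma}
\begin{proof}
We may assume that $1\notin R$. Let $N$ be the kernel of $F\to G$, and suppose that no open subgroup is Golod--Shafarevich. By Lemma~\ref{schreier}, for every open normal subgroup $W$ no member of $R'$ is redundant. Thus $N/N^p[N,F']$ has dimension $[G:W]\,|R|$, and so it is a free $\F_p[G/W]$-module on $R$. In the limit, $N/\Phi(N)$ is free over $\Lambda=\F_p[[G]]$. The exact sequence $0\to N/\Phi(N)\to\Lambda^d\to\Lambda\to\F_p\to0$ of \cite[\S5]{Br} gives $\cd\,G\le2$.
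\end{proof}

\section{Open Subgroups of Golod--Shafarevich Groups}
In this section $G$ has a weighted presentation with $\eta=w(X)-w(R)-1>0$, and $I$ is the augmentation ideal of $\Lambda=\F_p[[G]]$. For $W=G_m$ we use the presentation of Lemma~\ref{schreier} and put $\nu=w(X')+w(R')$. The space $E=W/\Phi(W)$ is a $\Lambda$-module under conjugation, filtered by the images $E_j$ of the groups $W\cap G_j$.

\begin{lemma}\label{window}
Let $n\ge1$ and $\varepsilon>0$. There are $m>\tau$ and $j\ge pm+n\tau$ such that, with $W=G_m$, $\bar E=E_{j-n\tau}/E_{j+1}$ and $e=\dim I^n\bar E$, we have
$$1\le\nu\le\varepsilon\,e^2t^{2j}.$$
\end{lemma}
\begin{proof}
Lemmas~\ref{schreier} and \ref{rank} give
$$\rho(W)\ge1+\eta\iota,\qquad 1\le\nu\le(w(X)+w(R))\,\iota.$$
In particular $\sum_{j\ge m}l_jt^j\ge\rho(W)>1$ for every $m$, so $\sum l_jt^j$ diverges. The same is true for a slightly smaller value of $t$, since $\eta$ remains positive. Hence $l_{m-1}t^{m-1}\ge m^2$ for infinitely many $m$. We let $m$ tend to infinity through these values. Then
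$$\iota\ge(1+t^{m-1})^{l_{m-1}}\ge2^{m^2}.$$
The degrees in $X'$ are at most $C^m$ for a constant $C$, so there is a $j$ with
$$t^j\dim E_j/E_{j+1}\ge\eta\,\iota\,C^{-m}.$$
The left side is at most $d^j$. Therefore $j/m\to\infty$, and $j\ge pm+n\tau$ for large $m$.

For $s\ge pm+\tau$, the space $G_s/G_{s+1}$ is spanned by commutators of the $x_i$ with elements of $G_{s-\tau_i}\subseteq W$ and by $p$-th powers of elements of $W$. Thus $E_s=\sum_i(x_i-1)E_{s-\tau_i}+E_{s+1}$. Using this $n$ times gives $E_j/E_{j+1}\subseteq I^n\bar E$. Hence $\nu/(e^2t^{2j})=O(C^{2m}/\iota)$, which tends to $0$.
\end{proof}

\begin{proposition}\label{indep}
There are an open normal subgroup $W$ of $G$, a closed normal subgroup $N$ of $W$ and an element $\sigma\in G$ such that $W/N$ is Golod--Shafarevich and $\sigma N\sigma^{-1}\cap\sigma^{-1}N\sigma$ maps onto $W/N$.
\end{proposition}
\begin{proof}
Let $J$ be the closed right ideal of $\Lambda$ generated by the $(g-1)^2$, $g\in G$. It is two-sided. The $I$-adic graded algebra of $\Lambda/J$ is a quotient of an exterior algebra on $d$ generators, so $J\supseteq I^{d+1}$. Hence $J$ is finitely generated as a right ideal, say by $(\sigma_1-1)^2,\ldots,(\sigma_s-1)^2$.

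Apply Lemma~\ref{window} with $n=d+1$ and $\varepsilon=t^2/(108s^2)$. For some $\sigma=\sigma_i$ the operator $(\sigma-1)^2$ has rank at least $e/s$ on $E/E_{j+1}$. A Jordan block of size $b\ge3$ contributes $b-2$ to this rank, and it contains $\lfloor b/3\rfloor\ge(b-2)/3$ independent triples $\sigma^{-1}v,v,\sigma v$. So there are subspaces $V,V_0$ with
$$E=\sigma^{-1}V\oplus V\oplus\sigma V\oplus V_0,\qquad E_{j+1}\subseteq V_0,\qquad\dim V\ge e/(3s).$$
Bases of $V$ and $V_0$ adapted to the filtration lift to subsets $Y$ and $Y_0$ of $F'$, each of weight at most $\rho(W)\le w(X')$. Lift $\sigma$ to $F$, and let $N$ be the closed normal subgroup of $W$ generated by the images of $\sigma Y\sigma^{-1}$, $\sigma^{-1}Y\sigma$ and $Y_0$.

The Frattini quotient of $W/N$ is $V$, so the image of $Y$ generates $W/N$. The image of $Y$ in $W$ lies in $\sigma N\sigma^{-1}\cap\sigma^{-1}N\sigma$. Finally, $W/N$ has a presentation on $X'$ with relators of total weight at most $3\nu$, and $\rho(W/N)\ge t^je/(3s)$. Thus $t^2\rho(W/N)^2\ge12\nu$, and Lemma~\ref{rank}(b) applies.
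\end{proof}

\begin{proposition}\label{iso}
Let $n\ge1$. There are an open normal subgroup $H\subseteq\Phi(G)$ of $G$ and a cyclic quotient $A$ of the $\Lambda$-module $H/\Phi(H)$ such that $\dim A>n$ and the subspace $U=A^*$ of $H^1(H)$ satisfies $U\cup U=0$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{window} with a small $\varepsilon$, to be fixed below. For $f\in F'$ let $f^{(1)}\in E$ and $f^{(2)}\in E\otimes E$ be the images of the linear and quadratic parts of the expansion of $f$ with respect to $X'$. Then
\begin{equation}\label{magnus}
(fg)^{(2)}=f^{(2)}+g^{(2)}+f^{(1)}\otimes g^{(1)}.
\end{equation}
Let $\cR$ be the span of the $r^{(2)}$, $r\in R'$. If a bilinear form $\beta$ on $E$ vanishes on $\cR$, then by \eqref{magnus} the function $f\mapsto\beta(f^{(2)})$ descends to $W$ and has coboundary $-\beta$. So the class of $\beta$ in $H^2(W)$ is zero.

Let $\bar\cR$ be the image of $\cR\cap(E_{j-n\tau}\otimes E_{j-n\tau})$ in $\bar E\otimes\bar E$. Tensors of filtration degree $>2j$ have image zero, and $r^{(2)}$ has filtration degree at least $\deg r$. Hence
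$$\dim\bar\cR\le\#\{r\in R'\mid\deg r\le2j\}\le\nu t^{-2j}\le\varepsilon e^2.$$
We shall find a cyclic submodule $A$ of $\bar E$ with $I^nA\ne0$ and $(A\otimes A)\cap\bar\cR=0$.

The algebra $\Lambda$ acts on $\bar E$ through the finite algebra $B=\Lambda/I^{n\tau+1}$, which does not depend on $\varepsilon$. Some $\omega\in I^nB$ is injective on a subspace $V\subseteq\bar E$ of dimension at least $e/|B|$. For each $\lambda\in B$ in turn, replace $V$ by the kernel of $\lambda|_V$ or by a complement of it, whichever is larger. In the end $\dim V\ge2^{-|B|}e/|B|$, and every $\lambda\in B$ is zero or injective on $V$. Let $M$ be the quotient of $B$ by the left ideal annihilating $V$.

Choose $V'\subseteq V$ maximal such that $M\otimes V'\to\bar E$ is injective. For each $v\in V$ there is then a non-zero $\lambda\in M$ with $\lambda v\in MV'$, and each such $\lambda$ accounts for at most $|MV'|$ elements $v$. Therefore $\dim V\le(\dim V'+1)\dim M$. Since $e^2\ge1/\varepsilon$, it follows that $\dim V'\ge ce$ for small $\varepsilon$, where $c>0$ depends only on $B$.

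Taking coordinates in a basis of $M\otimes M$, we see that $\bar\cR\cap(M\otimes V')^{\otimes2}$ lies in $M\otimes M\otimes\cR'$ for a subspace $\cR'$ of $V'\otimes V'$ of dimension at most $(\dim B)^2\varepsilon e^2$. The tensors $v\otimes v$, $v\in V'$, span a space of dimension at least $c^2e^2/2$. So for small $\varepsilon$ there is a $v\in V'$ with $v\otimes v\notin\cR'$. The module $A=Bv$ is as required, since $\omega v\ne0$. It has dimension $>n$ because $I^nA\ne0$.

Let $E'$ be the inverse image of $A$ in $E_{j-n\tau}$, and let $H$ be the inverse image of $E'$ in $W$. As $m>\tau$, we have $H\subseteq\Phi(G)$. A bilinear form on $A$, pulled back to $E'$, vanishes on $\cR\cap(E'\otimes E')$. It therefore extends to a form on $E$ vanishing on $\cR$. The class of the extension in $H^2(W)$ is zero, and restriction to $H$ gives $U\cup U=0$.
\end{proof}

\section{The $K(\pi,1)$-Property}
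The material of this section is due to Schmidt~\cite{Sch} in the language of \'etale cohomology. We give a version in terms of Selmer complexes which allows real places when $p=2$.

Let $S\ne\emptyset$ and $G=G_S^T(k)$. Choose a finite set $\Sigma$ containing $S$, $T$, the archimedean primes and the primes above $p$. Let $\cG$ be the Galois group of the maximal separable extension of $k$ unramified outside $\Sigma$. For $v\in\Sigma$ let $\cG_v$ be the absolute Galois group of $k_v$. Put $D_v=\cG_v$ if $v\in S$, and $D_v=1$ if $v$ is archimedean or in $T$. For the other $v$ let $D_v\cong\hat\Z$ be the unramified quotient of $\cG_v$. For a discrete $\F_p[G]$-module $M$ let $H^i_S(M)=H^i_S(k,M)$ be the cohomology of
$${\rm Cone}\Big(C^\bullet(\cG,M)\oplus\bigoplus_{v\in\Sigma}C^\bullet(D_v,M)\longrightarrow\bigoplus_{v\in\Sigma}C^\bullet(\cG_v,M)\Big)[-1].$$
This is a $\delta$-functor which commutes with direct limits and satisfies Shapiro's lemma. We have $H^0_S(M)=M^G$. The group $H^1_S(M)$ consists of the classes in $H^1(\cG,M)$ which come locally from the $D_v$, and so it equals $H^1(G,M)$. Hence the canonical morphism of $\delta$-functors $H^i(G,M)\to H^i_S(M)$ is bijective for $i\le1$ and injective for $i=2$.

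Let $M$ be finite and $M'={\rm Hom}(M,\mu_p)$. Omitting the terms $C^\bullet(D_v,M)$ leaves the complex of cochains with compact support. By global duality its cohomology in degree $i\ge2$ is dual to $H^{3-i}(\cG,M')$, compatibly with local duality (\cite[II, \S\S2--3]{Mi}, \cite[Ch.~5]{Ne}). In these degrees it makes no difference whether ordinary or Tate cohomology is used at the real places. We obtain an exact sequence, natural in $M$,
\begin{multline}\label{PT}
H^1_S(M)\to\bigoplus_{v\in\Sigma}H^1(D_v,M)\to H^1(\cG,M')^*\to H^2_S(M)\\
\to\bigoplus_{v\in S}H^2(\cG_v,M)\to H^0(\cG,M')^*\to0.
\end{multline}
The second and fifth maps are sums of local pairings. The fifth is onto because $S\ne\emptyset$, and consequently $H^i_S=0$ for $i\ge3$. For $M=\F_p$ we get
\begin{equation}\label{h2}
\dim H^2_S(\F_p)=\dim V_S^T(k)+\sum_{v\in S}\delta(k_v)-\delta(k).
\end{equation}
Here $\delta$ is $1$ for a field containing $\mu_p$ and $0$ otherwise. The group $V_S^T(k)$ consists of the classes in $k^\times/k^{\times p}$ which are local $p$-th powers at $S$ and have valuation divisible by $p$ outside $T$.

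\begin{definition}[$K(\pi,1)$-Property]\label{Kpi}
The triple $(k,S,T)$ has the $K(\pi,1)$-property if $\cd\,G\le2$ and $\dim H^2(G)$ equals the right side of \eqref{h2}.
\end{definition}

By d\'evissage, this says that $H^i(G,M)\to H^i_S(M)$ is bijective for all $i$ and $M$, which is the form in which the property is defined in \cite{Sch}. It is equivalent to the vanishing of
\begin{equation}\label{lim}
H^2_S(\Coind_1^G\F_p)=\varinjlim_{K}H^2_S(K,\F_p),
\end{equation}
where $K$ runs over the finite extensions of $k$ in $k_S^T$. Hence, for any such $K$, the property holds for $(k,S,T)$ if and only if it holds for $(K,S,T)$. Here, as usual, a set of primes also denotes the set of primes above it.

\begin{lemma}\label{enlarge}
Suppose that $(k,S,T)$ has the $K(\pi,1)$-property. Let $S'\supseteq S$ be finite and disjoint from $T$, and suppose that no prime of $S'-S$ splits completely in $k_S^T$. Then $(k,S',T)$ has the $K(\pi,1)$-property.
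\end{lemma}
\begin{proof}
Take $\Sigma\supseteq S'$. For finite $K\subseteq k_S^T$ there is an exact sequence
$$H^2_S(K,\F_p)\to H^2_{S'}(K,\F_p)\to\bigoplus_{v\in S'-S}H^2(K_v,\F_p).$$
The first term vanishes in the limit. So does the last: $G$ is torsion free, so the decomposition groups at $S'-S$ are infinite. Let $G'=G_{S'}^T(k)$ and let $N$ be the kernel of $G'\to G$. We have shown that $H^2_{S'}(\Coind_N^{G'}M)=0$ for $M=\F_p$. By d\'evissage the same holds for every discrete $\F_p[N]$-module $M$. Now take $M=\Coind_1^N\F_p$ and use \eqref{lim}.
\end{proof}

\section{Proof of Theorem~\ref{main1}}
\subsection*{Removing the ramification}
Let $G_0$ be a Golod--Shafarevich quotient of an open subgroup of $G_{S^t}^T(k)$. The inertia groups in $G_0$ are procyclic and fall into finitely many conjugacy classes. As in \cite{HMR}, we add high $p$-th powers of their generators to the relators. The added weight is arbitrarily small, so we may assume that these groups are finite. Some open normal subgroup of $G_0$ then meets them trivially, and its open subgroups are Golod--Shafarevich. Hence there is a finite Galois extension $k_0/k$ inside $k_S^T$ such that $G_\emptyset^T(k_0)$ has a Golod--Shafarevich quotient $G$.

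\subsection*{The choice of $q$}
Let $\Sigma_0$ be a finite non-empty set of primes of $k$ containing $S$, $T$, the archimedean primes and the primes above $p$. Let $L$ be the maximal $p$-extension of $k_0(\mu_p)$ unramified outside $\Sigma_0$. Put $\Gamma={\rm Gal}(L/k_0)$ and $\Gamma^+={\rm Gal}(L/k_0(\mu_p))$. Then $\Gamma^+$ is a finitely generated pro-$p$-group. Its index in $\Gamma$ is prime to $p$, so it maps onto $G$.

Take $W,N,\sigma$ as in Proposition~\ref{indep}, put $P=W/N$, and lift $\sigma$ to $\Gamma$. Let $\Gamma_1$ be the inverse image of $W$ in $\Gamma$, with fixed field $k_1$. Let $N^+$ be the inverse image of $N$ in $\Gamma^+$. The group
$$N'=\sigma N^+\sigma^{-1}\cap\sigma^{-1}N^+\sigma$$
is normal in $\Gamma_1$ and maps onto $P$.

Let $\gamma_1,\ldots,\gamma_n$ generate $\Gamma_1$, and let $m$ be the index of $\Phi_1=\Phi(\Gamma_1\cap\Gamma^+)$ in $\Gamma_1$. Proposition~\ref{iso}, applied to $P$, gives $H\subseteq\Phi(P)$, $A$ and $U$ with $\dim A>mn$. Let $\alpha$ generate the module $A$. The $m$ translates of the span of $\Phi_1\alpha$ together span $A$, so each has dimension $>n$. We can therefore choose $g_0=1$ and, successively, $g_i\in\gamma_i\Phi_1$ such that
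\begin{equation}\label{free}
g_0\alpha,\ g_1\alpha,\ \ldots,\ g_n\alpha\quad\text{are linearly independent.}
\end{equation}
By the Frattini argument $g_1,\ldots,g_n$ still generate $\Gamma_1$.

Let $\Gamma_H$ be the inverse image of $H$ in $\Gamma_1$, with fixed field $K$. We write $h\mapsto\bar h$ for the map $\Gamma_H\to A$. Its kernel $Z$ on $\Gamma_H\cap\Gamma^+$ is an open normal subgroup of $\Gamma_1$ containing $N^+$. Since $\Phi(N')$ maps onto $\Phi(P)$, there is an $a\in\Phi(N')\cap\Gamma_H$ with $\bar a=\alpha$. Put
$$b=\prod_{i=0}^ng_iag_i^{-1},\qquad y=a\,\sigma^{-1}b\,\sigma.$$
Both $\sigma a\sigma^{-1}$ and $\sigma^{-1}b\sigma$ lie in $\Phi(N^+)\subseteq\Phi(Z)$. Hence
\begin{equation}\label{frob}
y\equiv a,\qquad\sigma y\sigma^{-1}\equiv b\pmod{\Phi(Z)}.
\end{equation}
These congruences define a coset of an open subgroup of $\Gamma$. By Chebotarev's theorem there is a set of primes $\mathfrak q\notin\Sigma_0$ of $k_0$, of positive density, which lie below a prime $\fQ$ of $L$ whose Frobenius element satisfies \eqref{frob}. The primes $q$ of $k$ below them form a set of positive lower density. We show that every such $q$ has the required properties.

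Let $\cQ$ be the set of primes of $K$ below the primes $g\fQ$ and $g\sigma\fQ$, $g\in\Gamma_1$. We have
$$\Fr_{g\fQ}\equiv gag^{-1},\qquad\Fr_{g\sigma\fQ}\equiv gbg^{-1}\pmod{\Phi(Z)}.$$
These elements lie in $\Gamma_H\cap\Gamma^+$. So they are also Frobenius elements over $K$, and $\mu_p\subset K_v$ for $v\in\cQ$. By \eqref{free} we have $|\cQ|\ge2$.

\subsection*{Cocycles which are trivial at $\cQ$}
Let $h\in\Gamma_H$ act on $A\oplus\F_p$ by $h(x,c)=(x+c\bar h,c)$, and let $M$ be the dual module. There are exact sequences
$$0\to\F_p\to M\to U\to0,\qquad0\to A\otimes\mu_p\to M'\to\mu_p\to0.$$
We write $\mu_p$ additively and denote the map $M'\to\mu_p$ by $e\mapsto\bar e$. An element $h\in\Gamma_H\cap\Gamma^+$ acts trivially on $A\otimes\mu_p$, and it satisfies $(h-1)e=\bar h\otimes\bar e$.

\begin{lemma}\label{cocycle}
Let $z:\Gamma_H\to M'$ be a continuous cocycle. Suppose that, for each $v\in\cQ$, the restriction of $z$ to the decomposition group of a prime $\fP_v$ above $v$ is the coboundary of an element $e_v\in M'$. Then there is a $c\in\mu_p$ such that $\bar z$ is the coboundary of $c$ and $\bar e_v=c$ for all $v\in\cQ$.
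\end{lemma}
\begin{proof}
The formula $h*e=he-z(h)$ defines an affine action of $\Gamma_H$ on $M'$, and the decomposition group of $\fP_v$ fixes $e_v$. So we can define $e_\fP$ for all $\fP$ above $\cQ$ by $e_{h\fP_v}=h*e_v$. Then $z(\Fr_\fP)=(\Fr_\fP-1)e_\fP$. For $g\in\Gamma_1$ put $f(g)=\bar e_{g\fQ}$ and $f'(g)=\bar e_{g\sigma\fQ}$. Since $Z$ acts trivially on $M'$, the cocycle $z$ is constant on the cosets of $\Phi(Z)$. Therefore
$$z(gag^{-1})=g\alpha\otimes f(g),\qquad z(gbg^{-1})=\sum_{i=0}^ngg_i\alpha\otimes f'(g).$$
On the other hand, $gbg^{-1}$ is the product of the elements $(gg_i)a(gg_i)^{-1}$, so the first formula gives
$$z(gbg^{-1})=\sum_{i=0}^ngg_i\alpha\otimes f(gg_i).$$
By \eqref{free} we get $f(gg_i)=f'(g)$ for all $i$ and $g$. As $g_0=1$, the continuous function $f$ is invariant under right translation by a set of generators of $\Gamma_1$. Hence $f$ and $f'$ are equal to the same constant $c$. Thus $\bar e_\fP=c$ for all $\fP$, and $e_{h\fP}=h*e_\fP$ gives $\bar z(h)=hc-c$.
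\end{proof}

We now use \S4 for the triple $(K,\cQ,T)$ with $\Sigma=\Sigma_0\cup\{q\}$. A cocycle $\cG\to M'$ which is unramified at all primes above $q$ factors through $\Gamma_H$. At such a prime the unramified classes for $M$ and $M'$ are exact annihilators of each other. So the lemma has the following consequence.

\smallskip
\noindent$(*)$\quad\emph{If $z\in H^1(\cG,M')$ is orthogonal to $H^1(D_v,M)$ for all $v\mid q$, then $\bar z=0$ in $H^1(\cG,\mu_p)$.}

\subsection*{The group $G_\cQ^T(K)$ is mild}
We claim that the connecting homomorphism $\Delta:H^1_\cQ(U)\to H^2_\cQ(\F_p)$ is surjective.

We first show that the image of $\Delta$ and the whole of $H^2_\cQ(\F_p)$ have the same image in $\bigoplus_{v\in\cQ}H^2(\cG_v,\F_p)$. Let $(c_v)\in\bigoplus_{v\in\cQ}\mu_p$ annihilate the former. Lift $c_v$ to $e_v\in M'$. Its coboundary $\partial e_v$ is an unramified homomorphism $\cG_v\to A\otimes\mu_p=U'$. Local duality is compatible with connecting homomorphisms, so the functional
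$$(\xi_v)\mapsto\sum_{v\in\cQ}\langle\xi_v,\partial e_v\rangle\qquad\text{on }\bigoplus_{v\in\Sigma}H^1(D_v,U)$$
vanishes on the image of $H^1_\cQ(U)$. By \eqref{PT} it is given by a cocycle $z:\cG\to A\otimes\mu_p$. This cocycle equals $\partial e_v$ on $\cG_v$ for $v\in\cQ$, and it is unramified at the other primes above $q$. Viewed as a cocycle with values in $M'$, it has $\bar z=0$. Lemma~\ref{cocycle} shows that $(c_v)$ comes from an element of $H^0(\cG,\mu_p)$. By \eqref{PT} it then annihilates the image of $H^2_\cQ(\F_p)$, as required.

Next let $x\in H^2_\cQ(\F_p)$ be locally trivial at $\cQ$. By \eqref{PT} it comes from a functional $\varphi$ on $H^1(\cG,\mu_p)$. Its image in $H^2_\cQ(M)$ comes from the functional $z\mapsto\varphi(\bar z)$ on $H^1(\cG,M')$. By $(*)$ this functional vanishes on the annihilator of $\bigoplus H^1(D_v,M)$, and so it lies in the image of that group. Thus $x$ maps to $0$ in $H^2_\cQ(M)$, that is, $x$ lies in the image of $\Delta$. The claim follows.

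The group $\Pi=G_\cQ^T(K)$ maps onto $H$, so $U\subseteq H^1(\Pi)$ and $U\cup U=0$. Up to sign, $\Delta$ is the cup-product $H^1(\Pi)\otimes U\to H^2(\Pi)$ followed by the injection $H^2(\Pi)\to H^2_\cQ(\F_p)$. Hence both maps are surjective. Moreover $H^2(\Pi)\ne0$ by \eqref{h2}, since $|\cQ|\ge2$. By Theorem~\ref{cup} the group $\Pi$ is mild of cohomological dimension $2$. So $(K,\cQ,T)$ has the $K(\pi,1)$-property.

\subsection*{The remaining primes}
No prime $v$ of $K$ above $S$ splits completely in $K_\cQ^T$. For otherwise $D_v\cong\hat\Z$ acts trivially on $M$, and the map from $H^1_\cQ(M)=H^1(\Pi,M)$ to $H^1(D_v,M)=M$ is zero. Take a functional on $H^1(D_v,M)$ which is non-zero on the line $H^1(D_v,\F_p)$, and extend it by zero at the other primes of $\Sigma$. By \eqref{PT} it is given by a class $z\in H^1(\cG,M')$. Then $\bar z$ pairs non-trivially with $H^1(D_v,\F_p)$, which contradicts $(*)$.

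The set $\cQ$ consists of all primes of $K$ above a set $\cQ_1$ of primes of $k_1$, and $K\subseteq(k_1)_\emptyset^T$. So $(k_1,\cQ_1,T)$ has the $K(\pi,1)$-property. The Frobenius elements of the primes of $k_1$ above $\mathfrak q$ are $\Gamma$-conjugates of $\Fr_\fQ\in\Gamma_1$. They are non-trivial in $W$, because $\alpha\ne0$. By Lemma~\ref{enlarge} we may add these primes and those above $S$. Thus $(k_1,S\cup\{\mathfrak q\},T)$ has the $K(\pi,1)$-property, and hence so does $(k_0,S\cup\{\mathfrak q\},T)$.

The field $(k_0)_\emptyset^T$ is Galois over $k$, and $\mathfrak q$ does not split completely in it. So neither does any other prime of $k_0$ above $q$. A second application of Lemma~\ref{enlarge} gives the $K(\pi,1)$-property for $(k_0,S\cup\{q\},T)$, and hence for $(k,S\cup\{q\},T)$. The cohomological dimension is exactly $2$, since the right side of \eqref{h2} is positive for $(K,S\cup\{q\},T)$. Finally, the norm of $q$ is $\equiv1\bmod p$, since this is true of $\mathfrak q$ and $k_0/k$ is a $p$-extension.\qed

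\section{Proof of Theorem~\ref{main2} and Examples}
Let $k$ be a number field with $r_1$ real and $r_2$ complex places, and let $S=S^t$. The generator rank of $G_S^T(k)$ is
\begin{equation}\label{h1}
d=\dim V_S^T(k)+\sum_{v\in S}\delta(k_v)-\delta(k)+1-(r_1+r_2+|T|)
\end{equation}
by \cite[Theorem 10.7.10]{NSW}.

Take $k=\Q$, $T=\emptyset$ and $G=G_{S_0}(p)$. By \eqref{h1} the right side of \eqref{h2} is $d$. Hence $\dim H^2(G)\le d$, and equality holds because $G/[G,G]$ is finite. Give a minimal presentation the weights $\tau_i=1$, $t=2/d$. Since $d\ge4$, we have
$$w(X)-w(R)\ge2-4/d\ge1.$$
If $G$ has an open Golod--Shafarevich subgroup, Theorem~\ref{main1} applies. Otherwise $\cd\,G\le2$ by Lemma~\ref{border}, and $(\Q,S_0,\emptyset)$ has the $K(\pi,1)$-property. By Lemma~\ref{enlarge} and \eqref{h2} we may then take any prime $q\equiv1\bmod p$ outside $S_0$ which does not split completely in $\Q_{S_0}$. This proves Theorem~\ref{main2}.

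\begin{proof}[Proof of Corollary~\ref{two}]
Put $c=r_1+r_2+|T|$. Choose a finite Galois extension $K/k$ inside $k_{S^t}^T$ of degree $n>4(c+1)$. Let $q_1\notin S\cup T$ be a prime of $k$, not dividing $p$, which splits completely in $K(\mu_p,V_\emptyset^T(K)^{1/p})$. Then $V_{\{q_1\}}^T(K)=V_\emptyset^T(K)$. Comparing \eqref{h1} over $K$ for the sets $\{q_1\}$ and $\emptyset$, we see that $G_{\{q_1\}}^T(K)$ has $d\ge n$ generators. By \eqref{h2} and \eqref{h1} it has fewer than $d+cn\le(c+1)d<d^2/4$ relations. So Theorem~\ref{main1} applies to $S\cup\{q_1\}$.
\end{proof}

\noindent{\bf Example 1.} Let $p=2$ and $S_0=\{3,7,11,19,23\}$. Here $d=4$, so $G=G_{S_0\cup\{q\}}(2)$ has cohomological dimension $2$ for a positive proportion of primes $q$. Yet there is no odd prime $q$ for which $G$ satisfies the hypothesis of Theorem~\ref{cup}. Indeed, if $\chi\ne0$ and $\chi\cup\chi=0$, the quadratic field of $\chi$ lies in a cyclic quartic field, and so it is unramified at all primes $\equiv3\bmod4$. Hence $\dim U\le1$, and $\dim(U\cup H^1(G))<\dim H^1(G)=\dim H^2(G)$. The same applies to any set of five or more primes $\equiv3\bmod4$.
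\medskip

\noindent{\bf Example 2.} Let $p=2$ and $k=\Q(\sqrt{-30030})$. The $2$-class tower group has $5$ generators, by genus theory, and at most $6$ relations. Theorem~\ref{main1} with $S=T=\emptyset$ gives primes $q$ of $k$ for which the maximal $2$-extension of $k$ ramified only at $q$ has a Galois group of cohomological dimension $2$.
\medskip

\noindent{\bf Example 3.} Let $k$ be the function field of a curve of genus $g\ge2$ over a finite field over which the $p$-torsion points of the Jacobian are rational. Then $G_\emptyset^\emptyset(k)$ is an extension of $\Z_p$ by a pro-$p$ surface group. It has $2g+1$ generators and $2g+1$ relations, so it is Golod--Shafarevich. Its cohomological dimension is $3$. Thus the prime $q$ in Theorem~\ref{main1} cannot be omitted.
\medskip

\noindent{\bf Remark.} Some hypothesis of size is necessary: if $G_{S_0}(p)$ is trivial, then $G_{S_0\cup\{q\}}(p)$ is finite cyclic for every $q\ne p$. We do not know whether Theorem~\ref{main2} holds for all $S_0$ with $1\le d\le3$, nor whether one prime is enough under the hypothesis of Corollary~\ref{two}.

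\end{document}
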